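\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{definition*}{Definition}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Qa}{\overline{\mathbb{Q}}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\cW}{\mathcal{W}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{A uniform bound for isogenies to Jacobians over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $K$ be a number field and $g>3$. Consider the principally polarized abelian varieties of dimension $g$ over $K$ which are semistable outside a fixed finite set and have Weyl CM reductions, with disjoint fields, at three fixed primes. We prove that if one of them is isogenous over $\Qa$ to a Jacobian, then it is so by an isogeny of bounded degree. Those which are isogenous to Jacobians therefore lie in a subvariety of dimension $3g-3$. The corresponding statement holds for any proper subvariety of the moduli space. For the same abelian varieties we prove a uniform Andr\'e--Pink--Zannier theorem. None of the bounds depends on the height.
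\end{abstract}
\maketitle

\section{Introduction}

Katz and Oort asked whether some abelian variety over $\Qa$ is isogenous to no Jacobian. We study a finer question: \emph{do the abelian varieties over a given number field which are isogenous to Jacobians all lie in finitely many Hecke translates of the Torelli locus?}

Let $A_{g,1}$ be the coarse moduli space of principally polarized abelian varieties of dimension $g\geq 2$. Isogenies are taken over $\Qa$ and need not respect polarizations. The question of Katz and Oort was answered by Chai and Oort \cite{CO} under the Andr\'e--Oort conjecture, and then unconditionally by Tsimerman.

\begin{thm}[\cite{T}]
For every closed $X\subsetneq A_{g,1}$ over $\Qa$, some point of $A_{g,1}(\Qa)$ is isogenous to no point of $X$.
\end{thm}

These examples have complex multiplication. Masser and Zannier \cite{MZ} found Hodge generic examples of bounded degree, and showed that in their families the exceptions have density zero. Further existence theorems are in \cite{ST,T2,dGS}. In the complementary direction, a single Hodge generic isogeny class meets $X$ in a finite set. This is due to Pink \cite{Pk} for Galois generic classes and to Richard and Yafaev \cite{RY} in general, after work of Orr \cite{O1}.

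The estimates in these works depend on the abelian variety. In \cite{MZ} and \cite{O1} they depend on its height, through the Masser--W\"ustholz theorem. They therefore allow a sparse but Zariski dense set of exceptions. We replace the height by local conditions.

\begin{definition*}
Fix a number field $K$, a finite set $S$ of rational primes, and distinct primes $p_1,p_2,p_3$ which split completely in $K$. Let $\cW$ be the set of principally polarized $A/K$ of dimension $g$ with the following properties.
\begin{enumerate}
\item[(a)] At each finite place not above $S$, some quadratic twist of $A$ is semistable.
\item[(b)] At each place $v\mid p_1p_2p_3$, the variety $A$ has good reduction, and the splitting field $M_v$ of the Frobenius polynomial has Galois group $W_g=(\Z/2\Z)^g\rtimes S_g$. Moreover $M_v\cap M_w=\Q$ whenever $v$ and $w$ lie above different primes.
\end{enumerate}
\end{definition*}

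The primes of bad semistable reduction are unrestricted. Condition (b) involves only the reductions at finitely many places. Our main result is the following.

\begin{thm}\label{main}
Let $X\subsetneq A_{g,1}$ be a closed subvariety over $\Qa$. There is $N=N(\cW,X)$ such that, if $A\in\cW$ is isogenous to $B$ with $[B,\lambda']\in X(\Qa)$, then there is an isogeny $B\to A$ of degree at most $N$. In particular, the members of $\cW$ isogenous to a point of $X$ lie in a closed subvariety of dimension $\dim X$.
\end{thm}

No assumption is made on the field of definition of $B$. If we only count points, we also get uniformity in $X$. Fix a quasi-projective embedding of $A_{g,1}$ over $\Q$.

\begin{thm}\label{uniform}
For each $\delta$ there is $N=N(\cW,\delta)$ with the following property. For every $A\in\cW$ and every complex hypersurface $H$ of degree $\delta$ not containing $A_{g,1}$, at most $N$ points of $H\cap A_{g,1}$ are isogenous to $A$.
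\end{thm}

In a pencil, Theorem \ref{main} improves density zero to finiteness on almost all congruence classes.

\begin{cor}\label{pencil}
Let $(A_t)$ be a principally polarized abelian scheme over a dense open subset of $\PP^1_\Q$. Assume that its monodromy is Zariski dense in $Sp_{2g}$ and that its local monodromies are unipotent up to sign. For every $\epsilon>0$ there is a finite union $\mathcal{C}\subset\PP^1(\Q)$ of congruence classes, of density at least $1-\epsilon$, with the following property. If the geometric generic fibre is not isogenous to a point of a closed subvariety $X\subset A_{g,1}$ over $\Qa$, then $A_t$ is isogenous to a point of $X$ for only finitely many $t\in\mathcal{C}$.
\end{cor}

We first show, uniformly in $A\in\cW$, that isotropic subgroups of large level have large Galois orbits. The tool is the determinant character, used for isogenies by Serre \cite{S1}, Faltings \cite{F}, and Larson and Vaintrob \cite{LV}. A small orbit yields an algebraic Hecke character, whose values would give two of the fields $M_v$ a common subfield. We then deduce that a variety far from $A$ in its isogeny class has many Galois conjugates relative to the degrees of the isogenies between them. This contradicts the Pila--Wilkie theorem, as in \cite{O1,MZ}. The passage to Theorem \ref{uniform} is in the spirit of Scanlon's automatic uniformity \cite{Sc}.

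We do not answer the opening question in full. The proof needs both (a) and (b), and says nothing about a sequence of abelian varieties whose reductions at every fixed prime are eventually bad or not of Weyl type. We also do not make the constants effective.

\section{Notation and Background}

Put $n=2g$ and $G_K=\Gal(\Qa/K)$. For each prime $l$ fix an embedding $\Qa\subset\Qa_l$.

\subsection{Weyl CM reductions}

For $A\in\cW$ and $v\mid p_j$, write $\pi_1,\overline{\pi}_1,\dots,\pi_g,\overline{\pi}_g$ for the Frobenius eigenvalues. By the Weil bounds, only finitely many Frobenius polynomials occur as $A$ varies. A \emph{partial product} at $v$ is the product of a nonempty set of eigenvalues containing no conjugate pair.

\begin{lemma}\label{weyl}
The numbers $\pi_1,\dots,\pi_g,p_j$ are multiplicatively independent. Moreover $\End(A_{\Qa})=\Z$, and $A$ is Hodge generic.
\end{lemma}

\begin{proof}
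The relations among the $\pi_i/\overline{\pi}_i$ span a $W_g$-stable subspace of $\Q^g$, which is zero or everything. In the second case each $\pi_i$ is $\sqrt{p_j}$ times a root of unity, so $M_v$ is abelian, contrary to (b). This proves the first claim.

It follows that every positive power of Frobenius has distinct eigenvalues. By Tate's theorem, the geometric endomorphism algebra of the reduction is then $\Q(\pi_1)$. So $\End(A_{\Qa})\otimes\Q$ embeds in every $M_v$, and equals $\Q$ by (b).

By Deligne's theorem, the $\Q_l$-points of the Mumford--Tate group contain a power of Frobenius. This group therefore has rank $g+1$. By Borel--de Siebenthal it is the identity component of the centralizer in $GSp_n$ of its own centre. That centre consists of scalars, so the group is $GSp_n$.
\end{proof}

In particular, no positive power of a partial product is rational.

\subsection{Weakly special subvarieties and point counting}

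For a closed $X\subset A_{g,1}^k$, let $X^\circ$ be the complement of the union of the positive dimensional weakly special subvarieties of $X$. The set $X^\circ(\Qa)$ is Galois stable over any field of definition of $X$. Since $Sp_n$ is almost simple, the only positive dimensional weakly special subvariety of $A_{g,1}$ through a Hodge generic point is $A_{g,1}$ itself.

We use two further facts. The first is the Ax--Lindemann theorem \cite{PT}: a connected analytic semialgebraic arc in the preimage of $X$ in $\mathbb{H}_g^k$ maps into a weakly special subvariety of $X$. The second is that the connected monodromy groups of the maximal weakly special subvarieties of $X$ form finitely many $Sp_n(\Z)^k$-conjugacy classes \cite{U}.

An isogeny $\phi:(B,\lambda')\to(A,\lambda)$ has \emph{multiplier} $m$ if $\phi^*\lambda=m\lambda'$. Its degree is then $m^g$. The next lemma is the counting argument of \cite{O1}, with the base point treated as a parameter.

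\begin{lemma}\label{count}
There is $c=c(X)$ such that, for all $y\in A_{g,1}^k(\C)$ and $R\geq1$, at most $cR^{1/(4n)}$ points of $X^\circ$ have each coordinate joined to the corresponding coordinate of $y$ by an isogeny of multiplier at most $R$.
\end{lemma}

\begin{proof}
Let $\mathcal{F}\subset\mathbb{H}_g^k$ be the product of the Siegel fundamental domains. The preimage $Z\subset\mathcal{F}$ of $X$ is definable in $\R_{\mathrm{an},\exp}$ by \cite{PS}. Lift $y$ to $\tau\in\mathcal{F}$. Each point to be counted lifts to some $\gamma\tau\in Z$, where $\gamma$ is a tuple of integral symplectic similitudes with positive multipliers at most $R$. By \cite[Theorem 1.1]{O2}, the entries of $\gamma$ are bounded by a polynomial in $R$ which does not depend on $\tau$.

The sets
$$Y_\tau=\{\gamma\in (GSp_n(\R)^+)^k:\gamma\tau\in Z\}$$
form a definable family. By the block form of the Pila--Wilkie theorem \cite[Theorem 3.6]{P}, our matrices lie in at most $cR^{1/(4n)}$ connected, locally semialgebraic subsets of $Y_\tau$, with $c$ independent of $\tau$.

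It suffices to show that the orbit map is constant on any block containing one of our $\gamma$. If it is not, the fibre through $\gamma$ has a boundary point in the block. Curve selection there gives a nonconstant semialgebraic arc in $Z$ starting at $\gamma\tau$. An initial open segment of the arc is analytic, so it maps into a positive dimensional weakly special subvariety of $X$. That subvariety is closed, so it contains the image of $\gamma\tau$. This is impossible for a point of $X^\circ$.
\end{proof}

\subsection{Inertia and finite linear groups}

Let $\theta_s$ be a fundamental character of tame inertia of level $s$. It has order $l^s-1$.

\begin{thm}[Raynaud \cite{R}]\label{raynaud}
Let $A$ be semistable of dimension $g$ over a finite unramified extension of $\Q_l$, and let $n!$ divide $s$. The characters of inertia in the semisimplification of $A[l]\otimes\overline{\F}_l$ have the form $\theta_s^{e_0+e_1l+\dots+e_{s-1}l^{s-1}}$ with all $e_i\in\{0,1\}$.
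\end{thm}

This is \cite[Corollaire 3.4.4]{R} for the finite part of $A[l]$. The quotient by the finite part is unramified.

\begin{thm}[Sen, Wintenberger; see {\cite[\S7]{BC}}]\label{sen}
Let $E_\lambda/\Q_l$ be finite. If continuous representations $\rho_i:G_{E_\lambda}\to GL_n(\Z_l)$ converge uniformly to $\rho$, then their Sen polynomials converge to that of $\rho$.
\end{thm}

We also use Sen's theorem that a $\Z_l^\times$-valued character of integral weight $a$ agrees with the $a$-th power of the cyclotomic character on an open subgroup of inertia.

\begin{thm}[Larsen--Pink {\cite[Theorem 0.2]{LP}}]\label{lp}
There is $J=J(n)$ such that every subgroup $\Gamma\subset GL_n(\F_l)$ has normal subgroups $\Gamma_3\subset\Gamma_2\subset\Gamma_1$ as follows: $[\Gamma:\Gamma_1]\leq J$, the quotient $\Gamma_1/\Gamma_2$ is a product of simple groups of Lie type in characteristic $l$, the quotient $\Gamma_2/\Gamma_3$ is abelian of order prime to $l$, and $\Gamma_3$ is an $l$-group.
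\end{thm}

For $l$ large in terms of $n$, no simple group of Lie type in characteristic $l$ is a subquotient of $GL_n(\F_{l'})$ with $l'\neq l$ \cite[Th\'eor\`emes 4 and 5]{S2}.

\section{Producing Galois Conjugates}

We begin with the obstruction that the disjointness in (b) places on Hecke characters.

\begin{lemma}\label{hecke}
Let $A\in\cW$. Let $E\supset K$ be a finite Galois extension of $\Q$ in which two distinct primes $p,p'\in\{p_1,p_2,p_3\}$ split completely. Let $\alpha,\alpha'\in E$ generate positive powers of primes $\mathfrak{p}\mid p$ and $\mathfrak{p}'\mid p'$, and let $v,v'$ be the places of $K$ below these. Given integers $(n_\tau)_{\tau\in\Gal(E/\Q)}$, put
$$\eta=\prod_\tau\tau(\alpha)^{n_\tau},\qquad \eta'=\prod_\tau\tau(\alpha')^{n_\tau}.$$
Then there are no partial products $\beta$ at $v$ and $\beta'$ at $v'$, and positive integers $a,b$, with $\beta^a=\eta^b$ and $\beta'^a=\eta'^b$.
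\end{lemma}

\begin{proof}
Let $H$ be the group of $\rho\in\Gal(E/\Q)$ with $n_{\rho\tau}=n_\tau$ for all $\tau$. It fixes $\eta$. Conversely, the primes $\tau\mathfrak{p}$ are distinct, so an automorphism fixing the ideal $(\eta^b)$ lies in $H$. Hence $\Q(\eta^b)=E^H$, and likewise $\Q(\eta'^b)=E^H$. The two equations would give $E^H\subset M_v\cap M_{v'}=\Q$. Then $\beta^a$ is rational, contrary to Lemma \ref{weyl}.
\end{proof}

\begin{prop}\label{isotropic}
Fix an integer $D\geq2$.
\begin{enumerate}
\item There is $l_0$ such that, for all $l>l_0$ and $A\in\cW$, every nonzero isotropic subspace of $A[l]\otimes\overline{\F}_l$ has more than $D$ conjugates under $G_K$.
\item For each prime $l$ there is $m_0$ such that, for all $m\geq m_0$ and $A\in\cW$, every nonzero isotropic direct summand of $A[l^m]$ has more than $D$ conjugates under $G_K$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case take an infinite sequence of counterexamples $(A,W)$. We pass to subsequences freely, so we may assume that the rank $r$ of $W$ and the Frobenius polynomials in (b) are constant. Put $d=D!$. Let $K_W/K$ be the Galois extension cut out by the action on the conjugates of $W$. It has degree at most $d$, and $\sigma^d$ fixes every conjugate for every $\sigma\in G_K$.

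\medskip
\emph{Proof of (1).} Here $l\to\infty$. We may assume that $l\notin S$, that $l$ is unramified in $K$, and that $l>\max(n,d)+1$. We claim that $K_W/K$ is unramified outside $S$.

At a place not above $S\cup\{l\}$, an inertia element acts on $A[l]$ by $\pm u$ with $u$ unipotent. As $u$ is a power of $u^d$, it fixes every conjugate of $W$.

At a place above $l$ we may make a local quadratic twist, since this does not change the stable subspaces. So assume $A$ is semistable there. Wild inertia acts through an $l$-group, so it fixes every conjugate. The image of inertia is generated by wild inertia and one element $t$ of order prime to $l$. By Theorem \ref{raynaud}, a ratio of two inertia characters is $\theta_s^e$ with $|e|\leq(l^s-1)/(l-1)$. Since $d<l-1$, its $d$-th power is trivial only if $e=0$. Thus $t$ and $t^d$ have the same eigenspaces, and so the same stable subspaces. This proves the claim.

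By Hermite's theorem we may assume that the Galois closure $E$ of $K_W$ over $\Q$ is constant, and hence unramified at $l$.

Let $F$ be a Frobenius element at a place above $p_1$ or $p_2$. For large $l$ the eigenvalues of $F^d$ remain distinct in $\overline{\F}_l$. Each conjugate of $W$ is therefore a sum of eigenlines of $F$. It follows that $p_1$ and $p_2$ split completely in $K_W$, and so in $E$. The eigenlines for $\pi_i$ and $\overline{\pi}_i$ pair nontrivially, so $\det(F|W)$ is the reduction of a partial product.

Consider $\psi=\det W:G_E\to\overline{\F}_l^\times$, and put $c_0=|GL_n(\Z/12\Z)|$. Since $A$ is semistable over $K(A[12])$, the character $\psi^{c_0}$ is unramified outside $l$. As $c_0$ is even, it is trivial at the real places and unaffected by quadratic twists.

Let $\lambda\mid l$ be a place of $E$ of residue degree $f$, and take $s$ divisible by $f\cdot n!$. After the local twist, $\psi$ restricts on inertia to $\theta_s^{\sum e_il^i}$ with $0\leq e_i\leq n$. This character equals its own $l^f$-th power, so the digits $e_i$ have period $f$. It is thus a product of the fundamental characters of level $f$, with exponents at most $n$. Class field theory now gives integers $n_\tau$ with $|n_\tau|\leq nc_0$ such that
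$$\psi^{c_0}\big((\alpha)\big)=\prod_\tau\tau(\alpha)^{n_\tau}\quad\text{in }\overline{\F}_l$$
for every $\alpha\in E^\times$ prime to $l$. We may assume that the $n_\tau$ are constant.

Fix primes $\mathfrak{p}\mid p_1$ and $\mathfrak{p}'\mid p_2$ of $E$. Let $h$ be the class number of $E$, and let $\alpha,\alpha'$ generate $\mathfrak{p}^h,\mathfrak{p}'^h$. We obtain $\beta^{c_0h}=\eta$ and $\beta'^{c_0h}=\eta'$ in $\overline{\F}_l$, for partial products $\beta,\beta'$ which we may also take constant. These are congruences between fixed algebraic numbers at infinitely many primes, so they are equalities. This contradicts Lemma \ref{hecke}.

\medskip
\emph{Proof of (2).} Now $l$ is fixed, and $W_i\subset T_lA_i/l^{m_i}$ with $m_i\to\infty$. Choose $p,p'\in\{p_1,p_2,p_3\}$ distinct and different from $l$.

A unipotent $u\in GL_n(\Z_l)$ is a fixed rational polynomial in $u^d$, by the binomial series. The same holds for a Frobenius element $u$ above $p$ or $p'$, because $\Q(\pi_1^d)=\Q(\pi_1)$. So there is a constant $c_1$ with $l^{c_1}u\in\Z_l[u^d]$ in both cases. If $u^d$ preserves a direct summand modulo $l^m$, then $u$ preserves its reduction modulo $l^{m-c_1}$.

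Replace $W_i$ by its reduction modulo $l^{m_i-c_1}$, and $m_i$ by $m_i-c_1$. Then $K_{W_i}/K$ is unramified outside $S\cup\{l\}$, and $p,p'$ split completely in $K_{W_i}$. Again we may assume that its Galois closure $E$ is constant.

The characters $(\det W_i)^2$ of $G_E$ are unramified outside $S\cup\{l\}$, and also above $p$ and $p'$. There are finitely many such characters modulo each power of $l$. So we may assume that they converge to a character $\psi:G_E\to\Z_l^\times$.

Choose a basis of $T_lA_i$ whose first $r$ vectors lift a basis of $W_i$. For $\lambda\mid l$, the group $G_{E_\lambda}$ has finitely many continuous homomorphisms to each $GL_n(\Z/l^m\Z)$. So we may assume that its representations on the $T_lA_i$ converge to some $\rho_\lambda$. By Theorem \ref{sen}, the Sen weights of $\rho_\lambda$ are $0$ and $1$. The first $r$ basis vectors span a subrepresentation of $\rho_\lambda$, and the square of its determinant is $\psi|_{G_{E_\lambda}}$. Hence $\psi$ has an integral weight $a_\lambda$ at $\lambda$.

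Take primes $\mathfrak{p}\mid p$ and $\mathfrak{p}'\mid p'$ of $E$, and define $h,\alpha,\alpha'$ as before. Away from $l$, inertia has finite image under $\psi$. So class field theory gives, up to a root of unity,
$$\psi(\mathrm{Frob}_{\mathfrak{p}})^h=\prod_{\lambda\mid l}N_{E_\lambda/\Q_l}(\alpha)^{a_\lambda}=\prod_\tau\tau(\alpha)^{n_\tau}.$$
The same formula holds for $\mathfrak{p}'$ and $\alpha'$, with the same integers $n_\tau$.

Finally, we may assume that the Weil pairings and the matrices of $\mathrm{Frob}_{\mathfrak{p}}$ converge. The limit matrix is a symplectic similitude with the same characteristic polynomial, and it preserves the isotropic span of the first $r$ basis vectors. So $\psi(\mathrm{Frob}_{\mathfrak{p}})$ is the square of a partial product. The same holds at $\mathfrak{p}'$, contradicting Lemma \ref{hecke}.
\end{proof}

We do not know that $A[l]$ is irreducible for $l$ large uniformly in $A$, since nothing above excludes an orthogonal decomposition. The following weaker statement is enough.

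\begin{prop}\label{mover}
There is $l_1$ with the following property. Let $l>l_1$, let $A\in\cW$, and let $W\subset A[l]$ be nonzero and isotropic. Then some $\sigma\in G_K$ acts trivially on $T_{l'}A$ for all $l'\neq l$, acts unipotently on $A[l]$, and satisfies $\sigma W\neq W$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the image of $G_K$ in $GL(A[l])$, with subgroups $\Gamma_i$ as in Theorem \ref{lp}. Put $V=A[l]\otimes\overline{\F}_l$ and $D=2^nJ$. For large $l$, every subspace of $V$ with at most $D$ conjugates is nondegenerate. This follows by applying Proposition \ref{isotropic}(1) to its radical.

In particular $V^{\Gamma_3}$ is nondegenerate. Its orthogonal complement has no nonzero vector fixed by the $l$-group $\Gamma_3$, so it is zero. Hence $\Gamma_3=1$ and $\Gamma_2$ is diagonalizable. The eigenspaces of $\Gamma_2$ are permuted by $\Gamma$, so they too are nondegenerate. The square of each eigencharacter is therefore the similitude character. It follows that the group $Z$ of scalars in $\Gamma_2$ has index at most $2^n$ in $\Gamma_2$.

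Let $P$ be the last term of the derived series of $\Gamma_1$. It is perfect and surjects onto $\Gamma_1/\Gamma_2$. So $PZ$ has index at most $D$ in $\Gamma$, and $P$ does not preserve $W$.

Every nontrivial quotient of $P$ is perfect, so it has a composition factor of Lie type in characteristic $l$. This has two consequences. First, $P$ is generated by elements of $l$-power order, and one of these moves $W$. Second, let $H\subset\Gamma$ be the image of the subgroup of $G_K$ acting trivially on all $T_{l'}A$ with $l'\neq l$. Every nonabelian composition factor of $\Gamma/H$ is a subquotient of some $GL_n(\F_{l'})$ with $l'\neq l$. For large $l$, the normal subgroup $P$ therefore has trivial image in $\Gamma/H$. So $P\subset H$, which finishes the proof.
\end{proof}

To measure how far a Galois element moves a lattice, we use its logarithm.

\begin{lemma}\label{log}
Let $u\in GL_n(\Z_l)$. Suppose either that $l>n+1$ and $u$ is unipotent modulo $l$, in which case put $b=0$, or that $u\equiv1\bmod l^2$, in which case put $b=n$. Let $Y=\log u$. Then for all $t\in\Z$,
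$$l^b\,tY\in\Z_l[u^t]\qquad\text{and}\qquad l^b\,u^t\in\Z_l[tY].$$
\end{lemma}

\begin{proof}
The hypotheses pass to powers, so take $t=1$. Let $Z$ be $u-1$ or $Y$. In the first case Cayley--Hamilton gives $Z^i\in l^{\lfloor i/n\rfloor}\Z_l[Z]$, while $v_l(i!)\leq i/(l-1)$. In the second it gives $Z^i\in l^{2(i-n+1)}\Z_l[Z]$ for $i\geq n$, while $v_l(i!)\leq i$. In both cases $l^bZ^i/i!$ lies in $\Z_l[Z]$ and tends to zero. Now sum the logarithmic and exponential series.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{uniform}}

Both theorems follow from a statement about powers of $A_{g,1}$.

\begin{thm}\label{powers}
Let $X\subset A_{g,1}^k$ be closed over $\Qa$. There is $N=N(\cW,X)$ such that, if $A\in\cW$ and $(B_1,\dots,B_k)\in X^\circ(\Qa)$ has all its coordinates isogenous to $A$, then there are isogenies $B_j\to A$ of multiplier at most $N$.
\end{thm}

\begin{proof}
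Below, ``bounded'' means bounded in terms of $\cW$ and $X$. Let $K_1/K$ be a finite Galois extension over which $X$ is defined. Put $T=\prod_lT_l$, where $T_l=T_lA$.

By Lemma \ref{weyl}, the group $\Hom(B_j,A)$ is generated by one isogeny $\phi_j$, and $\phi_j$ has a multiplier $m_j$. The image of the Tate module of $B_j$ is a lattice $L_j=\prod_lL_{j,l}\subset T$. It is not contained in $lT$ for any $l$, and the Weil pairing on it is $m_j$ times a perfect pairing.

For $\sigma\in G_{K_1}$, the tuple $(\sigma L_j)_j$ corresponds to the point $(B_j^\sigma)_j\in X^\circ$. Distinct tuples give distinct points. Indeed $\End(A_{\Qa})=\Z$, so lattices of the same index which give isomorphic varieties are equal.

\medskip
\emph{Step 1: displacement at one prime.} Suppose that $\sigma\in G_{K_1}$ preserves $L_{j,l'}$ for all $j$ and all $l'\neq l$. Suppose also that it acts on $T_l$ by an element $u$ as in Lemma \ref{log}, with logarithm $Y$ and constant $b$. Let $e\geq0$ be least such that $l^eY$ preserves every $L_{j,l}$.

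The ring $\Z_l[Y]$ is spanned by $1,Y,\dots,Y^{n-1}$. So Lemma \ref{log} gives
\begin{equation}\label{near}
l^{b+ne}u^tL_{j,l}\subset L_{j,l}\qquad(t\in\Z).
\end{equation}
Thus $B_j^{\sigma^t}$ is joined to $B_j$ by an isogeny of multiplier $l^{2(b+ne)}$.

On the other hand, if $u^t$ preserves every $L_{j,l}$ then so does $l^btY$, and hence $v_l(t)\geq e-b$. So the powers of $\sigma$ give at least $l^{e-b}$ distinct points of $X^\circ$. Lemma \ref{count} yields $l^{e-b}\leq c\,l^{(b+ne)/(2n)}$, and therefore
\begin{equation}\label{ebound}
l^e\leq c^2l^{4b}.
\end{equation}

\emph{Step 2: the primes dividing the $m_j$ are bounded.} Suppose that $l\mid m_j$ and $l>\max(l_1,n+1,[K_1:K])$. The image $W$ of $L_{j,l}$ in $A[l]$ is nonzero and isotropic. Take $\sigma$ from Proposition \ref{mover} and raise it to the power $[K_1:K]$. It now lies in $G_{K_1}$, and it still moves $W$.

Step 1 applies with $b=0$. If $e=0$, then \eqref{near} shows that $\sigma$ preserves $L_{j,l}$, and hence $W$. So $e\geq1$, and \eqref{ebound} gives $l\leq c^2$. Let $l_2$ be the resulting bound for the primes dividing the $m_j$.

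\medskip
\emph{Step 3: each $L_j$ has boundedly many conjugates.} Let $G'\subset G_{K_1}$ be the subgroup acting trivially on $A[l^2]$ for all $l\leq l_2$. It has bounded index in $G_K$. Its image in $\prod_{l\leq l_2}GL(T_l)$ is a closed subgroup of a product of pro-$l$ groups for distinct primes. So it is the product of its projections $U_l$. For $l>l_2$ we have $L_{j,l}=T_l$, which is preserved by all of $G_K$.

Step 1 therefore applies to every $u\in U_l$ with $l\leq l_2$, taking $b=n$. By \eqref{near} and \eqref{ebound} there is a bounded integer $C$ with $l^CuL_{j,l}\subset L_{j,l}$ for all such $u$. These sublattices have index $l^{Cn}$, so their number is bounded. Hence the $G_K$-orbit of each $L_j$ has size at most some bounded $D$.

\medskip
\emph{Step 4: the exponents are bounded.} Fix $j$ and $l\leq l_2$, and let $a=v_l(m_j)>0$. By the symplectic elementary divisor theorem, $T_l$ has a basis $x_1,\dots,x_n$, in which $x_i$ pairs only with $x_{n+1-i}$, such that
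$$L_{j,l}=\bigoplus_i l^{a_i}\Z_l\,x_i,\qquad 0=a_1\leq\dots\leq a_n=a,\qquad a_i+a_{n+1-i}=a.$$
By symmetry there is $r\leq g$ with $m:=a_{r+1}-a_r\geq a/n$. The image of $T_l\cap l^{-a_r}L_{j,l}$ in $T_l/l^mT_l$ is spanned by $x_1,\dots,x_r$. It is a nonzero isotropic direct summand with at most $D$ conjugates. Proposition \ref{isotropic}(2) bounds $m$, and so bounds $a$. Together with Step 2, this bounds $m_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{weyl}, the point $[B,\lambda']$ is Hodge generic. Since $X\neq A_{g,1}$, it lies in $X^\circ$. Apply Theorem \ref{powers} with $k=1$. The isogenies of bounded multiplier define finitely many finite correspondences on $A_{g,1}$. The union of the images of $X$ under these is closed and has dimension $\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $V$ be the space of forms of degree $\delta$ modulo those vanishing on $A_{g,1}$, and let $k_0=\dim V$. Each point of $A_{g,1}$ defines, up to scaling, a functional on $V$. For $k\leq k_0$, let $X_k\subset A_{g,1}^k$ be the locus of tuples whose functionals are linearly dependent. It is closed, defined over $\Q$, and independent of $H$.

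Let $y\in X_k$ have Hodge generic coordinates, and let $Z$ be a maximal weakly special subvariety of $X_k$ through $y$. Each projection of $Z$ to $A_{g,1}$ is a point or everything. Let $I$ be the set of indices of the second kind. The connected monodromy group $M\subset Sp_n^I$ of $Z$ surjects onto each factor.

If $M$ does not surject onto some pair of factors $(i,j)$, then its image there is the graph of conjugation by an element $\gamma\in GSp_n(\Q)$. The Hodge structure at $y$ normalizes $M$, so $\gamma$ gives an isogeny between $y_i$ and $y_j$. Its degree is bounded in terms of $X_k$, because $M$ lies in one of finitely many $Sp_n(\Z)^k$-conjugacy classes. If $M$ surjects onto every pair, then $M=Sp_n^I$ by Goursat's lemma, and $Z$ is $A_{g,1}^I$ times a point.

Choose $N_1$ larger than all these degrees, and larger than the degrees allowed by Theorem \ref{powers} for $X_1,\dots,X_{k_0}$. Call two points of the isogeny class of $A$ \emph{far} if there is no isogeny of degree at most $N_1$ between them. Each point is far from all but boundedly many others.

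If $H$ contains enough points isogenous to $A$, we can choose $k_0$ of them which are far from $A$ and from each other. Their functionals all kill the equation of $H$, so they are dependent. Let $y_1,\dots,y_k$ be a minimal dependent subset.

By Theorem \ref{powers}, the tuple $y$ does not lie in $X_k^\circ$. By the description above, some coordinate, say $y_1$, can be replaced by an arbitrary point of $A_{g,1}$ without leaving $X_k$. The functionals of $y_2,\dots,y_k$ are independent, so they span the functional of every point of $A_{g,1}$. Hence $A_{g,1}\subset H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pencil}]
Choose $S$ so that the family extends to an abelian scheme over the complement of a finite \'etale divisor in $\PP^1_{\Z[1/S]}$. By Abhyankar's lemma, inertia at a prime outside $S$ acts on the Tate module of any rational fibre through the group topologically generated by one local monodromy. So every rational fibre satisfies (a).

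For (b) we use Chavdarov's argument \cite{C}, as in \cite[\S3]{T}; see also \cite{Ko}. Let $F$ be a Galois number field. A Frobenius polynomial has Galois group $W_g$ over $F$ once each of finitely many factorization types occurs modulo some prime $l$ which splits completely in $F$. For large $l$, each type has density bounded below in every coset of $Sp_n(\F_l)$ in $GSp_n(\F_l)$.

By strong approximation, the monodromy surjects onto $\prod Sp_n(\F_l)$ for any finite set of large primes $l$. This remains true modulo every sufficiently large prime $p$. Take enough such $l$ which split completely in $F$. By Chebotarev's theorem over $\F_p$, for all large $p$ a proportion at least $1-\epsilon/3$ of $t\in\PP^1(\F_p)$ give a good fibre whose Frobenius polynomial has Galois group $W_g$ over $F$.

Choose $p_1,p_2,p_3$ successively in this way. At each step take for $F$ the compositum of all the splitting fields which occur at the earlier primes. This gives a set $\mathcal{C}$ of classes modulo $p_1p_2p_3$, of density at least $1-\epsilon$, with $A_t\in\cW$ for all $t\in\mathcal{C}$.

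Suppose infinitely many of these $A_t$ are isogenous to points of $X$. By Theorem \ref{main}, the whole pencil lies in a finite union of Hecke translates of $X$. Its geometric generic fibre is then isogenous to a point of $X$.
\end{proof}

\end{document}
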